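\documentclass[aps,pre,preprint]{revtex4-1}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\ve}{\varepsilon}
\newcommand{\Ot}{\tilde O}
\newcommand{\cT}{\mathcal T}

\begin{document}

\title{Lyapunov exponent, threshold, and voltage range of noise-induced chaos in weakly coupled superlattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Voltage noise produces irregular current spikes in a weakly coupled superlattice biased just outside its region of self-oscillations. We determine when these spikes are chaotic. For the discrete tunneling model with any number of wells, we prove an explicit weak-noise formula for the largest Lyapunov exponent near an infinite-period bifurcation. The exponent is the spike rate times the difference between a gain per spike and a loss between spikes. At an ordinary saddle-node infinite-period bifurcation, sufficiently weak noise makes it negative. Near a saddle-node loop, it becomes positive above a noise threshold that vanishes quadratically with the distance from the loop. Chaos then extends into the stationary region over a voltage range that we calculate. At the loop, arbitrarily weak noise of amplitude $\sigma$ turns a stable stationary state into chaos, with an exponent proportional to $\sigma^{2/3}\ln(1/\sigma)$. We also prove that the model has such a loop for every number of wells $N\ge5$ and a suitably designed tunneling velocity.
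\end{abstract}

\maketitle

\section{Introduction}
Noise can create dynamics that a nonlinear system does not have on its own. Stochastic and coherence resonances are familiar examples~\cite{gam98,pik97}. Noise-induced chaos is harder to identify, because a randomly driven system has an irregular output whether or not it is chaotic. The deciding quantity is the largest Lyapunov exponent $\lambda$, which compares nearby trajectories driven by the same noise.

Doped, weakly coupled semiconductor superlattices (SSLs) have many degrees of freedom and can be oscillatory or excitable~\cite{bon05,bon24}. Yin \emph{et al.}~\cite{yin17} found in experiments and simulations that voltage noise induces irregular spikes where the self-oscillations of an SSL end with zero frequency. The affected voltage range grows with the noise amplitude. They inferred chaos from spectra, Poincar\'e maps, and fractal dimensions, but did not determine $\lambda$. The transition was later identified as a saddle-node infinite-period bifurcation (SNIPER)~\cite{mom18}, as in an earlier model of coherence resonance~\cite{hiz06}. Positive exponents have been computed numerically for noisy SSLs in or near regimes that are already chaotic without noise~\cite{alv14,mom21}.

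In other systems, forcing is known to cause chaos through shear. This has been proved for periodically forced limit cycles and homoclinic loops~\cite{wan03}, for the noisy Hopf normal form~\cite{che23}, and for weakly perturbed conservative oscillators~\cite{bax26}. It has been found numerically in neuron models~\cite{gol06,lin13}. On the other hand, the scalar normal form of a noisy SNIPER has a negative exponent, which is known exactly from localization theory~\cite{hal65}. Phase reduction even predicts that synchronization by noise is strongest at a saddle-node loop, the point at which a line of SNIPERs ends~\cite{hes17}.

In this paper, we calculate $\lambda$ for the full SSL model, uniformly along a line of SNIPERs up to and including the loop. The scalar result acquires an additional term that can reverse its sign. This gives the threshold and the voltage range of chaos and, to our knowledge, the first proof that noise makes a stationary state of the SSL model chaotic. Section~\ref{SecII} contains the model and the results. The exponent is derived in Sec.~\ref{SecIII}, SSLs with a saddle-node loop are constructed in Sec.~\ref{SecIV}, and Sec.~\ref{SecV} gives the conclusions and limitations.

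\section{Model and results\label{SecII}}
\subsection{Tunneling model and voltage noise}
We use the model of Ref.~\cite{yin17} with $N\ge2$ wells. Electron densities $n_i$ are measured in units of the doping density $N_D$, and fields $F_i$ in units of $eN_D/\epsilon$, where $\epsilon$ is the permittivity. Then
\begin{gather}
\dot F_i+j_i=J(t),\qquad n_i=1+F_i-F_{i-1},\qquad \sum_{i=1}^NF_i=V(t),\label{m1}\\
j_i=v(F_i)\,[n_i-B(F_i,n_{i+1})]\quad(0<i<N),\qquad j_0=gF_0,\qquad j_N=gn_NF_N,\label{m2}\\
B(F,n)=c_1^{-1}\ln\left[1+e^{-c_2F}\left(e^{c_1n}-1\right)\right].\label{m3}
\end{gather}
Here $v>0$ is the smooth forward tunneling velocity and $g$ is the contact conductivity. The constants $c_1,c_2>0$ depend on the doping and the temperature. The fields are determined by $n=(n_1,\dots,n_N)$ and $V$, so that $\dot n_i=j_{i-1}-j_i$ is a closed system, $\dot n=f(n,V)$.

Like the external noise of Ref.~\cite{yin17}, the noise is redrawn at fixed intervals $h$:
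\begin{equation}
V(t)=V_\text{DC}+\sigma\xi_k,\qquad kh\le t<(k+1)h .
\end{equation}
We take the $\xi_k$ to be independent, identically distributed, and bounded, with zero mean, unit variance, and a bounded probability density. The exponent $\lambda$ is the growth rate of the norm of the propagator of $\delta\dot n=f_n(n,V)\,\delta n$.

\subsection{End of the oscillatory region}
Let $\alpha$ be a device parameter in a short closed interval, which may be a single point. We make three assumptions.

(H1) At $V=V_c(\alpha)$, there is a nondegenerate saddle-node $n_c$. Its Jacobian $A$ has a simple zero eigenvalue, and all other eigenvalues have negative real parts. The right and left null vectors are normalized by $\ell\cdot e_0=1$ and $\ell\cdot f_{nn}(e_0,e_0)=2$, and $b=\ell\cdot f_V\neq0$.

The reduction theorem straightens the center manifold and the strong stable foliation with any prescribed finite smoothness~\cite{shi98}. It provides coordinates $x\in\mathbb R$, $s\in\mathbb R^{N-1}$ in a small box $|x|,|s|\le x_0$ such that, with $u=V-V_c$,
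\begin{equation}
\dot x=a(x)+u\,p(x,s,u),\qquad \dot s=A_s(x,s)\,s+u\,q(x,s,u),\label{nf}
\end{equation}
where $a(x)=x^2+O(x^3)$ and $p(0,0,0)=b$. For $u=0$, one orbit $\Gamma(t)$ leaves $n_c$. It represents the current spike, and we let it cross $x=x_0$ at $t=0$.

(H2) At some time $t_1>0$, the orbit $\Gamma$ is back inside the box with $x=-\rho(\alpha)\le0$. The \emph{return depth} $\rho$ vanishes at no more than one value $\alpha_*$, and in that case $\rho\ge\text{const}\,|\alpha-\alpha_*|$ with a positive constant.

For $\rho>0$, the bifurcation is a SNIPER. For $\rho=0$, the orbit returns in the stable manifold and forms a saddle-node loop~\cite{sch87}. The last assumption is needed only if $\alpha_*$ exists.

(H3) At $\alpha_*$, the closure of $\Gamma$ lies in a normally attracting, locally invariant manifold $\mathcal M$, which may be the whole phase space. The stable eigenvalues $\nu_j$ of $A$ along $\mathcal M$ are simple, the numbers $e^{\nu_jh}$ are distinct, and the eigenvectors $e_j$ satisfy
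\begin{equation}
\beta_j=\ell\cdot\left[f_{nV}e_j-f_{nn}\big(e_j,(A+\nu_j)^{-1}f_V\big)\right]\ne0 .\label{beta}
\end{equation}
With $\mathcal M$ the whole space, this condition is generic. Differentiating $\nabla x\cdot f=a(x)$ twice shows that $\beta_j$ is the derivative of $p$ along $e_j$. Thus, (H3) says that the noise couples these modes to $x$.

At $\alpha_*$, let $m(t)$ be the linear response of the final value of $x$ to a voltage impulse at time $t$. Explicitly, $m=\psi\cdot f_V(\Gamma)$, where $\dot\psi=-f_n^{\mathsf T}\psi$ and $\psi=\nabla x$ for $t\ge t_1$. Hence $m\to b$ exponentially as $t\to+\infty$. The conserved product $\psi\cdot\dot\Gamma$ is zero, so that $\psi$ has only $s$ components for $t<0$. Hence $m\to0$ exponentially as $t\to-\infty$. We define
\begin{equation}
Y_\theta=\sum_k\xi_k\left[m(kh+h-\theta)-m(kh-\theta)\right],\label{Y}
\end{equation}
and write $Y$ for $Y_\theta$ with an independent $\theta$ that is uniform on $[0,h)$. If there is no $\alpha_*$, we set $Y=0$.

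\subsection{Lyapunov exponent}
The natural rate and the scaled bias are
\begin{equation}
\ve=\left(b^2\sigma^2h/2\right)^{1/3},\qquad z=-b\,(V_\text{DC}-V_c)/\ve^2 .
\end{equation}
For $z>0$, the noise-free SSL has a stable stationary state at $x\approx-\ve\sqrt z$. We define two functions by
\begin{equation}
\varphi_i'(X)=-\int_0^\infty[2(X-y)]^i\,e^{zy-y^3/12-y(X-y/2)^2}\,dy,\qquad i=0,1,\label{phi}
\end{equation}
with $\varphi_0(X)\to0$ and $\varphi_1(X)+2\ln X\to0$ as $X\to+\infty$.

\textbf{Theorem 1.} \emph{Assume (H1)--(H3), and start the SSL at $n_c$ or at the nearby stable stationary state. Let $\sigma\to0$ with $h$ and the distribution of $\xi_k$ fixed. Then, with probability one,}
\begin{equation}
\lambda=\frac{\ve}{\varphi_0(-\rho/\ve)}\left[\left\langle\ln\frac{|\rho^2+\sigma Y|}{\ve^2}\right\rangle+\varphi_1(-\rho/\ve)+o(1)\right].\label{main}
\end{equation}
\emph{The error has a nonrandom bound that is uniform in $\alpha$ and in bounded $z$. The formula holds for both the upper and the lower limit of the growth rate. Its prefactor is the mean spike rate to leading order.}

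The assumptions, including the existence of the loop, can be met within the model.

\textbf{Theorem 2.} \emph{For every $N\ge5$ and all $g,c_1,c_2,h>0$, there is a smooth family of positive velocities $v_\alpha(F)$ for which Eqs.~\eqref{m1}--\eqref{m3} satisfy (H1)--(H3) on an interval of $\alpha$ that ends at a saddle-node loop.}

\subsection{Noise threshold and voltage range of chaos}
We show in Sec.~\ref{prelim} that, as $X\to-\infty$,
\begin{equation}
\varphi_0(X)\to\cT(z)=\sqrt\pi\int_0^\infty y^{-1/2}e^{zy-y^3/12}\,dy,\qquad\varphi_1(X)+\ln X^2\to-\cT'(z).\label{lim}
\end{equation}
Whenever $\sigma/\rho^2$ remains bounded, $\rho/\ve\to\infty$ and Eq.~\eqref{main} becomes
\begin{equation}
\lambda=\frac{\ve}{\cT(z)}\left[G-\cT'(z)+o(1)\right],\qquad G=\left\langle\ln\left|1+\frac{\sigma Y}{\rho^2}\right|\right\rangle .\label{gain}
\end{equation}
The term $\cT'(z)$ is the contraction between spikes, and $G$ is the gain per spike. The gain has a simple origin. Two trajectories that spike a short time $\tau$ apart sample the noise differently and return with a separation $\tau(\rho^2+\sigma Y)$ instead of $\tau\rho^2$. This factor is the smooth counterpart of the reset factor of integrate-and-fire models~\cite{coo99}. There are three regimes.

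(i) At a fixed SNIPER, $G\to0$ as $\sigma\to0$. Then $\lambda\simeq-\ve\cT'/\cT<0$, which is the known value for the scalar normal form~\cite{hal65}. The spikes are irregular but not chaotic.

(ii) For $\sigma$ of order $\rho^2$, the gain can win. If $D$ bounds the density of $Y$, comparison with a uniform density gives $G\ge\ln[\sigma/(2D\rho^2)]-1$. The loss $\cT'(z)$ increases from $0$ to $\infty$, and $\cT'(0)=2\pi/\sqrt3$. For $G>0$, there is therefore a unique $z_c$ with $\cT'(z_c)=G$. The SSL is chaotic for $z<z_c$ and not chaotic for $z>z_c$. Chaos enters the stationary region when
\begin{equation}
G>2\pi/\sqrt3 ,\label{thr}
\end{equation}
so that the threshold amplitude is proportional to $\rho^2$. To leading order, it penetrates this region over the voltage range
\begin{equation}
\Delta V=|b|^{1/3}(h/2)^{2/3}\,\sigma^{4/3}\,z_c(G).\label{width}
\end{equation}
Laplace's method gives $\cT'(z)\sim2\pi\exp(4z^{3/2}/3)$, and hence $z_c\simeq[\tfrac34\ln(G/2\pi)]^{2/3}$ for large $G$.

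As an example, let $\xi_k$ be uniformly distributed and take the limit of $h$ long compared with the spike. Then $Y$ reduces to $b\xi_0$, and
\begin{equation}
G=\frac{(S+1)\ln(S+1)+(S-1)\ln|S-1|}{2S}-1,\qquad S=\frac{\sqrt3\,|b|\sigma}{\rho^2}.
\end{equation}
This function increases wherever it is positive. The threshold is $\sigma\approx59\rho^2/|b|$, and $\Delta V$ grows monotonically above it.

(iii) At the loop, $\rho=0$, Eq.~\eqref{main} gives
\begin{equation}
\lambda=\frac{\ve}{3\varphi_0(0)}\left[\ln\frac1\sigma+O(1)\right]>0\label{loop}
\end{equation}
for every fixed $z$ and all sufficiently small $\sigma>0$. There is no noise threshold.

\section{Derivation of the Lyapunov exponent\label{SecIII}}
We divide the motion into waiting stages and spikes and calculate the mean logarithmic growth of a perturbation in each. A spike can nearly cancel the $x$ component of the perturbation. We use the noise to show that such events are rare and quickly repaired, a strategy employed for random maps in Ref.~\cite{blu17}.

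\subsection{Preliminary estimates\label{prelim}}
Let $L$ be the multiple of $h$ closest to $\ln^2(1/\sigma)$. We write $\Ot(\sigma^\gamma)$ for a quantity bounded by $\sigma^\gamma$ times a power of $L$. Positive constants $c$ and $C$ are independent of $\sigma$, $\alpha$, $z$, and the history of the trajectory. Note that $\ve$ is of order $\sigma^{2/3}$, that $u=\sigma\xi_k+O(\ve^2)$, and that $e^{-cL}$ is smaller than every power of $\sigma$.

\emph{Auxiliary functions.} The exponent in Eq.~\eqref{phi} equals $U(X-y)-U(X)$ with $U=X^3/3-zX$. Therefore,
\begin{equation}
\varphi_i''+(X^2-z)\varphi_i'=-(2X)^i .\label{ode}
\end{equation}
The same exponent is at most $zy-cy(X^2+y^2)$, so that the integral is concentrated on $y\lesssim(1+|X|)^{-2}$. Differentiation under the integral gives
\begin{equation}
|\varphi_i^{(j)}(X)|\le C(1+|X|)^{i-1-j},\qquad j=1,2,3.\label{bds}
\end{equation}
Equation~\eqref{ode} then yields $\varphi_1'=-2/X+O(|X|^{-3})$, so that both normalizations at $+\infty$ are possible.

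To obtain Eq.~\eqref{lim}, integrate Eq.~\eqref{phi} over $|X|\le X_0$ and let $X_0\to\infty$. For $i=0$, the Gaussian integral gives $\cT$. For $i=1$, write $2(X-y)=2(X-y/2)-y$. The Gaussian integral of the first term is bounded by $C\sqrt y$ and tends to zero. The second term gives $-\cT'$.

\emph{Logarithmic averages.} A sum $\sum_k\gamma_k\xi_k$ has a density bounded by $C/\max_k|\gamma_k|$. The coefficients in Eq.~\eqref{Y} decay exponentially and add up to $b\ne0$. Thus, the density of $Y_\theta$ is bounded uniformly in $\theta$.

If two random variables $W_1$ and $W_2$ have densities bounded by $D$ and $|W_1-W_2|\le\eta$, then
\begin{equation}
\big|\langle\ln|W_1|\rangle-\langle\ln|W_2|\rangle\big|\le2(1+4D)\sqrt\eta .\label{log}
\end{equation}
This follows from $\ln(1+y)\le\sqrt y$ and $\langle|W_i|^{-1/2}\rangle\le1+4D$. In particular, $\langle\ln|\rho^2+\sigma Y_\theta|\rangle$ is continuous in $\theta$, uniformly in $\rho$ and $\sigma$.

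\emph{Alignment.} Choose the norm of $s$, the box, and $\kappa>0$ so that $s$ and $\delta s$ contract at a rate greater than $2\kappa$ and $|a'|\le\kappa/2$. In the box, $|s|$ then falls below $C_0\sigma$ in a time $O(\ln(1/\sigma))$ and stays there. After that, Eq.~\eqref{nf} implies
\begin{equation}
|\delta\dot x-a'(x)\delta x|\le C\sigma(|\delta x|+|\delta s|),\qquad\frac{d|\delta s|}{dt}\le-2\kappa|\delta s|+C\sigma|\delta x| .
\end{equation}
For any fixed $C_1\ge4C/\kappa$ and small $\sigma$, it follows that
\begin{equation}
\dot\Omega\le-\kappa\Omega,\qquad\Omega=|\delta s|-C_1\sigma|\delta x| .\label{cone}
\end{equation}
We fix $C_1$ and call a perturbation \emph{aligned} if $|\delta s|\le2C_1\sigma|\delta x|$. Equation~\eqref{cone}, applied with $2C_1$, shows that alignment persists. Applied with $C_1$, it shows that a perturbation of size $\Ot(1)$ is aligned after a time $L$ if $|\delta x|\ge\sigma^2$ at that time.

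\emph{Stages.} A waiting stage starts at a multiple $R$ of $h$, with $-1/L\le x\le\Ot(\sigma)$ and $|s|\le C_0\sigma$. It ends at the first multiple $T$ of $h$ at which $x\ge1/L$. The trajectory cannot leave to the left, since $\dot x>0$ at $x=-1/L$. The subsequent spike stage is $[T,T+3L]$.

\subsection{Waiting stage}
Put $r=\ve+|x|$, so that $\sigma\le Cr^{3/2}$ and $r\le C/L$. Integration of Eq.~\eqref{nf} over one noise interval gives
\begin{equation}
\Delta x=h(x^2-z\ve^2)+h\sigma\xi_k[b+O(r)]+O(r^3),
\end{equation}
where the bracket does not depend on $\xi_k$. Averages conditioned on the past therefore satisfy
\begin{equation}
\langle\Delta x\rangle=h(x^2-z\ve^2)+O(r^3),\quad\langle(\Delta x)^2\rangle=2h\ve^3+O(r^4),\quad\langle|\Delta x|^3\rangle=O(\sigma^3+r^6).\label{mom}
\end{equation}
For an aligned perturbation, $d\ln|\delta x|/dt=a'(x)+up_x+O(\sigma^2)$, and thus $\langle\Delta\ln|\delta x|\rangle=2hx+O(r^2)$.

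Since $|\Delta x|\ll r$, we can expand $\varphi_i(x/\ve)$ to second order and bound the remainder by Eq.~\eqref{bds}. Equations~\eqref{ode} and \eqref{mom} give
\begin{align}
\big\langle\Delta[\ve^{-1}\varphi_0(x/\ve)]\big\rangle&=-h+O(r+\ve^{1/2}),\label{d0}\\
\big\langle\Delta[\ln|\delta x|+\varphi_1(x/\ve)]\big\rangle&=O(r^2+\ve^{3/2}).\label{d1}
\end{align}
We sum these relations up to $T$ by optional stopping. Equation~\eqref{d0} bounds the mean remaining time by $C/\ve$ from every point of the waiting region. By the Markov property, $T-R$ has an exponential tail. Since $\varphi_0(x_T/\ve)=O(\ve L)$, we obtain
\begin{equation}
\ve\langle T-R\rangle=\varphi_0(x_R/\ve)+O(1/L).\label{time}
\end{equation}
Summing the first relation in Eq.~\eqref{mom} gives $\langle\sum r^2\rangle=O(1/L)$. The errors in Eq.~\eqref{d1} therefore add up to $O(1/L)$. Using $\varphi_1(x_T/\ve)=-\ln[a(x_T)/\ve^2]+o(1)$, we find for a perturbation that is aligned at $R$
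\begin{equation}
\left\langle\ln\frac{|\delta x(T)|}{a(x_T)}\right\rangle=\ln\frac{|\delta x(R)|}{\ve^2}+\varphi_1(x_R/\ve)+o(1).\label{wait}
\end{equation}

\subsection{Spike stage}
We condition on the history up to $T$ and now write $R=T+3L$. The reference orbit is $\Gamma(t-t_*)$, where
\begin{equation}
t_*=T+\int_{x_T}^{x_0}\frac{dx}{a(x)}=T+L+O(\ln L).\label{tstar}
\end{equation}
Let $\theta=t_*\bmod h$, and let $\bar x$ be the $x$ coordinate of the reference orbit at time $R$. Solving $\dot x=a(x)$ gives $-[1+o(1)]/(2L)\le\bar x\le0$. It also gives $\bar x=-\rho[1+\Ot(\sigma^{1/4})]$ for $\rho\le\sigma^{1/4}$, and $|\bar x|\ge\sigma^{1/4}/2$ otherwise.

The forward propagator along the reference orbit is $O(L^2)$ throughout $[T,R]$. Indeed, $\delta x$ grows in proportion to $a(x)$ on the way out, the excursion takes the bounded time $t_1$, and the propagator is bounded on the way back. Iterating the variation-of-constants formula shows that the trajectory stays within $\Ot(\sigma)$ of the reference orbit. Thus, $x_R=\bar x+\Ot(\sigma)$, and a new waiting stage starts at $R$.

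Suppose that the perturbation is aligned at $T$, and normalize it by $\delta x(T)=a(x_T)$, so that $\delta n=\dot\Gamma+O(\sigma)$. The same iteration shows that its first-order expansion in $u$, $s(T)$, and $\delta s(T)$ has a remainder $\Ot(\sigma^2)$. Hence,
\begin{equation}
\delta x(R)=W+\Ot(\sigma^2),\qquad W=a(\bar x)+d_0+\sigma\sum_k\gamma_k\xi_k ,\label{W}
\end{equation}
where $d_0$ and the $\gamma_k$ are known at time $T$. The contributions of $s(T)$ and $\delta s(T)$ decay by $e^{-cL}$ before the orbit leaves the box. Only the DC offset matters in $d_0$, so that $d_0=\Ot(\ve^2)=o(\sigma)$.

To find $\gamma_k$, let $M(t,t')$ be the response of $x$ at time $t'$ to an impulse at time $t$ along $\Gamma$. The first-order change of $x_R$ is $\int_T^RM(t-t_*,R-t_*)\,u(t)\,dt$. Displacing the initial point along $\dot\Gamma$ amounts to decreasing $t_*$. Thus, $\gamma_k$ is the integral of $(\partial_1+\partial_2)M$ over the $k$th noise interval, and $\sum|\gamma_k|=\Ot(1)$.

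If $\rho>\sigma^{1/4}$, the first term of $W$ dominates, and $W=\bar x^2[1+o(1)]$. If $\rho\le\sigma^{1/4}$, then $|\alpha-\alpha_*|=O(\sigma^{1/4})$ by (H2). At $\alpha_*$, we have $M(t,t')=m(t)$ for $t'\ge\max(t,t_1)$. The $\gamma_k$ therefore differ from the coefficients in Eq.~\eqref{Y}, after a shift of the index, by a total of $\Ot(\sigma^{1/4})$. Consequently, $W/\sigma$ has a bounded density, and Eq.~\eqref{log} gives
\begin{equation}
\langle\ln|W|\rangle=\langle\ln|\rho^2+\sigma Y_\theta|\rangle+o(1).
\end{equation}

In both cases, the event $|W|<\sigma^{11/6}$ has probability $O(\sigma^{5/6})$ and contributes $\Ot(\sigma^{5/6})$ to $\langle\ln|W|\rangle$. Outside this event, $\delta x(R)=W[1+o(1)]$, and the perturbation is aligned at $R$ by Eq.~\eqref{cone}.

\subsection{Recovery of alignment\label{rec}}
If there is no $\alpha_*$, alignment is never lost, and we consider only aligned perturbations. Otherwise, we consider perturbations that start in a narrow cone around the tangent spaces of $\mathcal M$. By normal attraction, the noise-free flow maps such a cone strictly into itself after a fixed time. This property survives small changes of the vector field, including time-dependent ones. Thus, these perturbations remain close in direction to $\mathcal M$.

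Take any such perturbation with unit norm at the start $R$ of a waiting stage. We show that it is aligned at $R+L$, except with conditional probability $O(\sigma^{5/6})$.

On $[R,R+L]$, we have $-1/L\le x\le\Ot(\sigma)$. Hence, the waiting stage has not ended, and $K(t)=\exp\int_R^t(a'+up_x)\,dt'$ lies between two positive constants. The equation for $\delta x$ gives
\begin{equation}
\frac{\delta x(R+L)}{K(R+L)}=\delta x(R)+\int_R^{R+L}\frac{u\,p_s\,\delta s}{K}\,dt .\label{obs}
\end{equation}
If $|\delta s(R)|<1/2$, the first term dominates and there is nothing more to prove. Otherwise, we replace $K$, $p_s$, and $\delta s$ in the integral by their values for $u=0$, with an error $\Ot(\sigma^2)$. The right-hand side is then an affine function of the noise values.

For $\delta s(R)=\sum_j\chi_je_j$ tangent to $\mathcal M$, the first $N-1$ noise values have the coefficients
\begin{equation}
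\sigma\sum_j\chi_j\beta_j\,\frac{e^{\nu_jh}-1}{\nu_j}\,e^{k\nu_jh}+o(\sigma),\qquad k=0,\dots,N-2,
\end{equation}
at $\alpha=\alpha_*$. By (H3), this Vandermonde system has full column rank, so that one coefficient has modulus at least $c\sigma$. By continuity, the same holds in a narrow cone and for $\alpha$ near $\alpha_*$. The affine function thus has a density bounded by $C/\sigma$. It follows that $|\delta x(R+L)|\ge\sigma^{11/6}$ except with probability $O(\sigma^{5/6})$, and Eq.~\eqref{cone} gives alignment.

\subsection{Timing of the spikes\label{phase}}
We next show that $\theta$ is asymptotically uniform, conditioned on the history up to the start of the preceding waiting stage. Fix $\omega>0$ and follow
\begin{equation}
\Theta(t)=t+\int_{x(t)}^{x_0}\frac{dx}{a(x)},\qquad\dot\Theta=-\frac{up}{a},
\end{equation}
from the first multiple of $h$ at which $x\ge\omega\sigma^{2/5}$ until $T$, where $\Theta=t_*$. In this range, $x^2\gg\sigma$, so that $\Delta x=hx^2[1+o(1)]$ and
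\begin{equation}
\Delta\Theta=-hb\sigma\xi_kx^{-2}[1+o(1)]+O(\ve^2x^{-2}),
\end{equation}
where the last bracket does not depend on $\xi_k$.

The remainders add up to $O(\sigma^{2/15})$. The leading terms are martingale differences of size $O(\sigma^{1/5})$. Their conditional variances add up to $hb^2\sigma^2\int x^{-6}dx\,[1+o(1)]\to hb^2/(5\omega^5)$. By the martingale central limit theorem~\cite{hal80}, the total change of $\Theta$ tends to a Gaussian variable with this variance. Since $\omega$ can be taken arbitrarily small, all nonconstant Fourier coefficients of the distribution of $\theta$ tend to zero. The argument applies along any sequence of parameters and histories, so that the convergence is uniform.

\subsection{Average over many spikes}
Consider a cycle from the end $T$ of one waiting stage to the end $T'$ of the next, and measure the perturbation by $\tau=|\delta n|/a(x)$ at these times. If it is aligned at $T$, Eqs.~\eqref{wait} and \eqref{W} give
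\begin{equation}
\left\langle\ln\frac{\tau'}{\tau}\right\rangle=\Lambda(\theta)+o(1),\qquad\Lambda(\theta)=\left\langle\ln\frac{|\rho^2+\sigma Y_\theta|}{\ve^2}\right\rangle+\varphi_1(-\rho/\ve).
\end{equation}
For $\rho\le\sigma^{1/4}$, we have replaced $x_R$ by $-\rho$ using Eq.~\eqref{bds}. For $\rho>\sigma^{1/4}$, both sides equal $-\cT'(z)+o(1)$ by Eq.~\eqref{lim}. On the exceptional event $|W|<\sigma^{11/6}$, we have used the bound $|\ln(\tau'/\tau)|\le C(T'-T)$, which always holds. Its mean conditioned on the history up to $R$ is $O(1/\ve)$, so that this event contributes $O(\sigma^{5/6}/\ve)=O(\sigma^{1/6})$. In the same way, Eq.~\eqref{time} gives $\ve\langle T'-T\rangle=\varphi_0(-\rho/\ve)+O(1/L)$.

For fixed $\sigma$, all increments have bounded conditional second moments. By the strong law for martingale differences~\cite{hal80}, their averages over many cycles agree almost surely with the averages of their conditional means. By Sec.~\ref{rec}, the fraction of cycles that start without alignment is $O(\sigma^{5/6})$. These cycles again contribute $O(\sigma^{1/6})$. By Sec.~\ref{phase} and the uniform continuity of $\Lambda$, the average of $\Lambda(\theta)$ is its mean over $[0,h)$ up to $o(1)$.

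We finally divide the mean growth per cycle by the mean duration. Since $\Lambda=O(\ln(1/\sigma))=o(L)$, the relative error $O(1/L)$ of the duration is absorbed into the $o(1)$ term. Growth within the last, incomplete cycle does not affect the limit. This gives Eq.~\eqref{main} for each perturbation considered. These perturbations include a basis of the tangent space, which proves Theorem~1.

\section{Superlattices with a saddle-node loop\label{SecIV}}
We prove Theorem~2 by embedding a planar system with an explicit loop into the SSL model.

\subsection{Planar system}
Consider
\begin{equation}
y'=Z-Q(y),\quad Z'=\hat u-P(y),\qquad Q=(2+\alpha)y-\tfrac74y^2,\quad P=\tfrac32y^3-y^2 .\label{lien}
\end{equation}
At $\hat u=0$, the origin is a nondegenerate saddle-node with the stable eigenvalue $\nu_1=-2-\alpha$, and $\hat u$ unfolds it. Li\'enard systems of this kind can have invariant hyperelliptic curves~\cite{zol98}. For $\alpha=\hat u=0$, direct differentiation gives
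\begin{equation}
E'=(3y-2)E,\qquad E=[y'+y(1-y)]^2-y^2(1-y).
\end{equation}
The curve $E=0$ contains the homoclinic orbit $y'=-y(1-y)\pm y\sqrt{1-y}$, $0<y\le1$. It leaves the origin along the center direction, $y'\simeq y^2/2$, and returns along the stable direction, $y'\simeq-2y$. It is therefore a saddle-node loop.

The splitting of the loop with $\alpha$ is proportional to the Melnikov integral $\int(y')^2\exp[\int_0^tQ'(y)\,dt']\,dt$~\cite{sch87}, which converges and is positive. Thus, $\rho$ has a simple zero, and (H2) holds on one side of it. With $\ell\propto(0,1)$, $e_1=(1,0)$, and $f_V=(0,1)$, we have $(A+\nu_1)^{-1}f_V=(-1/8,-1/2)$. Since $P''(0)\neq0$, Eq.~\eqref{beta} gives $\beta_1\ne0$. All these properties persist under small smooth perturbations, with small shifts of $V_c$ and $\alpha_*$.

\subsection{Stationary field profile}
Let $n_i=2$ for $i\ne3,N$, let $1/2\le n_3\le1$, and let $n_N<1$ be close to $1$. The contact currents are equal if $F_0=n_NF_N$. Together with Eq.~\eqref{m1}, this fixes
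\begin{equation}
F_N=\frac{N-4+n_3+n_N}{1-n_N}.
\end{equation}
All fields are large, so that $B$ and $\partial_nB$ are exponentially small in $F_N$. The profile is stationary with $J=gF_0$ if $v(F_i)=J/[n_i-B(F_i,n_{i+1})]$.

We need three derivatives of the currents:
\begin{equation}
d=\frac{\partial j_N}{\partial F_N}=J\left(\frac1{n_N}+\frac1{F_N}\right),\quad-\frac{\partial j_3}{\partial F_2}=\frac{J}{n_3-B},\quad w=-\frac{\partial j_2}{\partial F_3}=v(F_2)\,\partial_nB .
\end{equation}
The second one exceeds $d$ at $n_3=1/2$ and is smaller than $d$ at $n_3=1$. We choose $n_3\in(1/2,1)$ so that it equals $d$. Moreover, $w\ll d$, so that $k_0=(w-d)/3\ne0$. The resulting fields $F_1^*,\dots,F_{N-1}^*$ are distinct, and $v$ can be prescribed independently near each of them.

\subsection{Choice of the tunneling velocity}
Write $F_i=F_i^*+\eta_2y_i$ and $v(F_i)=v(F_i^*)+\eta_2\hat v_i(y_i)$, and let $u=\sum_{i=1}^Ny_i$ denote the scaled change of bias. As $\eta_2\to0$, the scaled equations converge, with all derivatives, on bounded sets. In the limit, the scaled current through barrier $0<i<N$ is $I_i(y_i)$ plus fixed linear terms in $y_{i\pm1}$. The freedom in $\hat v_i$ allows $I_i$ to be any smooth function with $I_i(0)=0$. We choose
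\begin{equation}
I_2(y)=\tfrac32\gamma Q(y)-\tfrac12(d+w)y,\qquad I_3(y)=-d\,y+\frac{\gamma^2}{k_0}P(-2y),
\end{equation}
and $I_i(y)=y/\eta_1$ for the other $N-3$ inner barriers.

For small $\eta_1$, the fields in those $N-3$ barriers are fast variables. At constant bias, $J=N^{-1}\sum_{i=1}^Nj_i$, so that their relaxation rates are $1/\eta_1$ and $3/(N\eta_1)$ to leading order. By Fenichel's theorem~\cite{fen79}, there is an attracting slow manifold whose flow converges smoothly, as $\eta_1\to0$, to the flow with these $y_i$ set to zero.

The slow variables are $\chi=y_2-y_N$, $\zeta=y_3-y_N$, and $y_0-y_N$, all of which depend only on the densities. Using $y_2+y_3+y_N=u$, we find
\begin{equation}
\dot\chi=d\,y_N+wy_3-I_2(y_2),\qquad\dot\zeta=d\,(y_N+y_2)-I_3(y_3)=d\,u-\frac{\gamma^2}{k_0}P(-2y_3),\label{red}
\end{equation}
with $y_3=(u-y_2+\zeta)/2$ and $y_N=(u-y_2-\zeta)/2$. The variable $y=(2\chi-\zeta)/3=y_2-u/3$ then obeys
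\begin{equation}
\dot y=k_0\zeta-\gamma Q(y_2)+\tfrac13(d+w)u-\tfrac13\dot\zeta .\label{red2}
\end{equation}
We set $Z=k_0\zeta/\gamma$ and $\hat u=k_0d\,u/\gamma^2$ and use the time $\gamma t$. Since $y_2$ and $-2y_3$ both equal $y+O(\gamma)$, Eqs.~\eqref{red} and \eqref{red2} become Eq.~\eqref{lien} up to smooth terms of order $\gamma$. The remaining variable $y_0-y_N$ does not act back and relaxes at the rate $g$. For $\gamma\ll g$, the planar dynamics therefore takes place on a normally attracting surface.

We now choose first $\gamma$, then $\eta_1$, and finally $\eta_2$ sufficiently small. The surface persists~\cite{fen79} and serves as $\mathcal M$. The saddle-node and the simple zero of $\rho$ persist on it.

It remains to check $\beta_1$. For $\eta_2=0$, only $I_2$ and $I_3$ are nonlinear, so that Eq.~\eqref{beta} is a sum over $i=2,3$. Each term is the product of $I_i''$, of $\ell\cdot\partial f/\partial j_i$, of the $y_i$ component of $e_1$, and of the linear response of $y_i$ to $u\propto e^{-\nu_1t}$. These factors converge to those of the reduced system as $\eta_1\to0$. Hence $\beta_1\ne0$, and this remains true for small $\eta_2$.

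The velocity has been prescribed only on small disjoint intervals, where it is positive. Any smooth positive extension completes the proof of Theorem~2.

\section{Summary and conclusions\label{SecV}}
We have derived the largest Lyapunov exponent of a weakly coupled SSL under weak voltage noise at the end of its oscillatory region. The widening of the chaotic range reported in Ref.~\cite{yin17} thereby acquires a criterion, Eq.~\eqref{thr}, and a quantitative law, Eq.~\eqref{width}. Both depend on the device only through $b$, $\rho$, and $m(t)$, which are properties of the noise-free equations. At a saddle-node loop, arbitrarily weak noise makes a stable stationary state chaotic, and such loops exist in the model for every $N\ge5$. This does not contradict Ref.~\cite{hes17}, whose phase reduction applies to weak noise at a fixed distance inside the oscillatory region.

The spike rate $\ve/\cT(z)$ in Eq.~\eqref{gain} does not depend on $G$. More frequent irregular spikes therefore do not by themselves indicate chaos. The sign of $\lambda$ could be probed by applying the same stored noise waveform repeatedly and comparing the spike times.

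The results are asymptotic in the noise amplitude, and they assume bounded external noise and no internal noise. They do not decide the sign of $\lambda$ at the amplitudes of $20$--$120$~mV used in Ref.~\cite{yin17}. The velocity constructed in Sec.~\ref{SecIV} has narrow, steep features and is not that of the measured sample, for which we have not located a loop. The line of SNIPERs obtained by varying the contact conductivity~\cite{mom18} is the natural place to look for a small return depth.

\end{document}
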